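\documentclass[a4paper,12pt]{article}
\usepackage[intlimits]{amsmath}
\usepackage{amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cc}{\mathbf{C}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\pr}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Uniqueness in optimal time for the inverse boundary value problem of piecewise analytic anisotropic elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
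We show that a piecewise analytic density and a piecewise analytic, fully anisotropic elastic tensor are determined by the time domain Dirichlet-to-Neumann or Neumann-to-Dirichlet map on any open part of the boundary. The interfaces are unknown Lipschitz hypersurfaces, and there is no curvature, material symmetry or genericity assumption. Measurements of duration $T$ determine the medium up to distance $T/2$ in the metric of the slowest waves, and this is sharp. The main step is the determination of the full boundary Taylor series of the coefficients for every strongly convex tensor.
\end{abstract}

{\bf Keywords.} Inverse boundary value problem; anisotropic elasticity; boundary determination; surface impedance.

{\bf MSC(2020):} 35R30, 35L53, 74B05

\section{Introduction}\label{introduction}

The question whether measurements on the surface of a body identify the material inside it goes back, in its mathematical form, to Calder\'on \cite{Ca}. For the conductivity equation, Kohn and Vogelius \cite{KV} showed how the recovery of the Taylor series at the boundary leads to uniqueness for piecewise analytic coefficients. For scalar wave equations much more general coefficients can be treated by the Boundary Control method \cite{BK}.

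In elasticity the best understood case is the isotropic one. There the boundary Taylor series was recovered from dynamical data by Rachele \cite{Ra}; see \cite{DDDZ} for recent work on interior uniqueness. A general elastic tensor in three dimensions has 21 components, and less is known. In the static case, C\^arstea, Honda and Nakamura \cite{CHN} proved uniqueness for piecewise homogeneous tensors when the interfaces have curved portions.

Three papers on the time domain problem are closest to ours. De Hoop, Nakamura and Zhai \cite{HNZ} recover, from sufficiently long measurements, piecewise analytic media which are transversely isotropic or orthorhombic with known axes or planes of symmetry. They also recover fully anisotropic media which are piecewise homogeneous with curved interfaces. C\^arstea, Nakamura and Oksanen \cite{CNO} treat the latter class with either Dirichlet or Neumann inputs, and with an observation time that depends on the depth to be reached. Their theorem applies to subdomains connected to the measurement surface through a chain of curved interfaces. In both papers an unknown partition has to be subanalytic. Recently, Ilmavirta, Salo, Schl\"uter and Windisch \cite{ISSW} determined the boundary values of a fully anisotropic smooth medium without using curvature, for an open dense set of pairs of boundary values. They leave the normal derivatives to future work, and present their theorem as a step towards the conjecture of \cite{IS} that generic media are determined in the interior.

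In this paper we remove the curvature, symmetry, genericity and subanalyticity assumptions. We prove that \emph{every piecewise analytic medium is determined by local boundary data, in every dimension $n\ge2$ and in the optimal time}. In particular, the conclusion conjectured in \cite{IS} holds in the piecewise analytic class with no exceptional media. We do not settle the interior problem for coefficients that are merely smooth; for these we obtain the full Taylor series at the boundary.

The main new point is algebraic. The impedance of a homogeneous half-space satisfies a well-known Riccati equation (see \cite{FM}). In the variables of the Stroh formalism \cite{Ti}, this equation is \emph{linear} in the material parameters once the impedance is given. We show that it has only one solution compatible with the symmetries of elasticity. The same lemma proves the injectivity of the map from the medium to its impedance and of the differential of this map, and so it gives all normal derivatives as well.

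Several other ingredients are adapted from earlier work. The Laplace transform reduction, and the continuation of a solution across an interface by extending the coefficients analytically, are used in \cite{HNZ}. Concentrating solutions at points of differentiability of a Lipschitz boundary were used for the conductivity equation by Brown \cite{Br}. The transfer of data to the interior by unique continuation and reciprocity follows \cite{CNO}, which draws on \cite{KOP} and on the global Holmgren theorem of Eller and Toundykov \cite{ET}.

The remainder of this section contains the definitions and the main results. Section \ref{boundary} treats boundary determination, and Section \ref{inner} moves the data to an interior interface. The two are combined in Section \ref{proof}, where we also prove that the time is sharp. Appendix \ref{app} collects the facts we need about Lipschitz interfaces.

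\subsection{Preliminaries}

Let $\Omega\subset\R^n$, $n\geq2$, be a bounded connected Lipschitz domain, let $\Gamma=\pr\Omega$, and let $\Sigma\subset\Gamma$ be open and nonempty. We write $a\odot b=\frac12(a\otimes b+b\otimes a)$ and $\eps(u)=\frac12(\nabla u+\nabla u^T)$. The product $a\cdot b$ is bilinear, also for complex vectors, and so is $\cc[\eps,\eps']=\sum C_{ijkl}\eps_{ij}\eps'_{kl}$.

A \emph{medium} is a pair $\mm=(\rho,\cc)$ of real, bounded, measurable functions such that
\begin{equation}\label{sym}
C_{ijkl}=C_{jikl}=C_{klij}
\end{equation}
and, for some $\lambda>0$ and all real symmetric matrices $\eps$,
\[
\rho\geq\lambda,\qquad \cc[\eps,\eps]\geq\lambda|\eps|^2 .
\]
Media that agree almost everywhere are identified. The elastic wave operator is
\[
(P_\mm u)_i=\rho\,\pr_t^2u_i-\sum_{j,k,l}\pr_j(C_{ijkl}\pr_ku_l).
\]

A \emph{cylinder} centered at $z$ is a set which, in some orthonormal coordinates with origin $z$, has the form
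\[
U=\{|x'|<r,\ |x_n-\varphi(x')|<r\},\qquad \varphi\text{ Lipschitz},\quad \varphi(0)=0.
\]
Its subsets where $x_n-\varphi(x')$ is positive, negative and zero are denoted by $U^+$, $U^-$ and $U^0$. The halves $U^\pm$ are Lipschitz domains and are bi-Lipschitz images of convex sets. Thus two points $x,y$ in the same half can be joined in that half by a path of Euclidean length at most $c|x-y|$, where $c$ depends only on the Lipschitz constant of $\varphi$. By a \emph{path} we always mean a Lipschitz map defined on $[0,1]$.

A point $z\in\overline\Omega$ is \emph{regular} for $\mm$ if it is the center of a cylinder $U$ of one of the following types, which we call \emph{adapted} to $\mm$:
\begin{itemize}
\item $U\subset\Omega$, and each of $\mm|_{U^+}$, $\mm|_{U^-}$ extends to a real-analytic medium on $U$;
\item $U\cap\Omega=U^+$, and $\mm|_{U^+}$ extends to a real-analytic medium on $U$.
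\end{itemize}
The regular points form a relatively open subset of $\overline\Omega$. We call $\mm$ \emph{piecewise analytic} if the remaining points have $(n-1)$-dimensional Hausdorff measure zero. This is the case if $\Omega$ is partitioned into finitely many Lipschitz subdomains on each of which $\mm$ is analytic up to the boundary (Lemma \ref{partition}). In particular it includes all the piecewise homogeneous media of \cite{CNO}.

For a constant medium let $\cc(\xi)$ be the matrix with entries $\sum_{j,l}C_{ijkl}\xi_j\xi_l$. For a unit vector $\omega$, let $c_\mm(\omega)^2$ be the least eigenvalue of $\rho^{-1}\cc(\omega)$. Thus $c_\mm(\omega)>0$ is the speed of the slowest plane wave in the direction $\omega$. The norm
\[
N_\mm(v)=\max_{|\omega|=1}\frac{\omega\cdot v}{c_\mm(\omega)}
\]
depends continuously on $\mm$, and
\begin{equation}\label{char}
\det(\cc(\xi)-\rho I)=0\quad\Longrightarrow\quad \xi\cdot v\leq N_\mm(v)\ \text{ for all }v\in\R^n.
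\end{equation}
For an isotropic medium with shear modulus $\mu$ we have $N_\mm(v)=\sqrt{\rho/\mu}\,|v|$. For a variable medium we put
\[
N(x,v)=\operatorname*{ess\,lim\,sup}_{y\to x}N_{\mm(y)}(v),\qquad
\ell(\gamma)=\int_0^1N(\gamma(s),\gamma'(s))\dd s.
\]
The function $N$ is upper semicontinuous, and $N(x,\cdot)$ is a norm uniformly comparable to the Euclidean one. If $O\subset\Omega$, $\Sigma_0\subset\Gamma$, and $O\cup\Sigma_0$ is relatively open in $\overline\Omega$, we set
\[
d_{O,\Sigma_0}(x)=\inf\{\ell(\gamma):\gamma(0)\in\Sigma_0,\ \gamma((0,1])\subset O,\ \gamma(1)=x\},
\]
with $\inf\emptyset=\infty$. The function $d=d_{\Omega,\Sigma}$ is bounded on $\Omega$. When two media $\mm^{(1)},\mm^{(2)}$ are compared, lengths and distances refer to $\mm^{(1)}$.

\subsection{The forward problem and local boundary data}

For a Hilbert space $\mathcal H$, let $C^\infty_+(\mathcal H)$ consist of the smooth maps $\R\to\mathcal H$ that vanish for $t\leq0$. For $u\in C^\infty_+(H^1(\Omega))$ and $\phi\in H^1(\Omega)$ define the function of time
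\[
\B(u,\phi)=\int_\Omega\big(\rho\,\pr_t^2u\cdot\phi+\cc[\eps(u),\eps(\phi)]\big)\dd x.
\]
Let $V=H^1_0(\Omega)$ in the Dirichlet case and $V=H^1(\Omega)$ in the Neumann case. By Korn's inequality and the standard theory of evolution equations \cite{Wl}, for each $F\in C^\infty_+(V')$ there is a unique $u=GF\in C^\infty_+(V)$ with $\B(u,\phi)=\la F,\phi\ra$ for all $\phi\in V$. It satisfies
\begin{equation}\label{energy}
\sup_{t\leq T}\|u(t)\|_{H^1(\Omega)}\leq C_T\sup_{t\leq T}\big(\|F(t)\|_{V'}+\|\pr_tF(t)\|_{V'}\big).
\end{equation}
This covers nonzero Neumann data, and nonzero Dirichlet data are handled by subtracting an extension. The usual local energy estimate gives finite speed of propagation. That is, there is $c_0$, depending only on the bounds of the medium, such that if the source and the boundary data are supported in a closed set up to time $t$, then $u(t)$ is supported within distance $c_0t$ of this set.

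Let $H^{\pm1/2}_{co}(\Sigma)$ be the closure in $H^{\pm1/2}(\Gamma)$ of the elements with compact support in $\Sigma$. If $P_\mm u=F\in C^\infty_+(L^2(\Omega))$, the traction $\pr_\cc u\in C^\infty_+(H^{-1/2}(\Gamma))$ is defined by
\[
\la\pr_\cc u,\phi|_\Gamma\ra=\B(u,\phi)-\int_\Omega F\cdot\phi\dd x .
\]
The local Dirichlet-to-Neumann (DN) and Neumann-to-Dirichlet (ND) maps are
\begin{align*}
\Lambda^{T,\Sigma}_\mm f&=\pr_\cc u|_{(0,T)\times\Sigma},&&\text{where } P_\mm u=0,\quad u|_\Gamma=f\in C^\infty_+(H^{1/2}_{co}(\Sigma)),\\
\Phi^{T,\Sigma}_\mm g&=u|_{(0,T)\times\Sigma},&&\text{where } P_\mm u=0,\quad \pr_\cc u=g\in C^\infty_+(H^{-1/2}_{co}(\Sigma)).
\end{align*}
In both cases $u\in C^\infty_+(H^1(\Omega))$.

\subsection{Main results}

Our hypothesis on the measurements is that, for a given $0<T<\infty$,
\begin{equation}\label{data}
\Lambda^{T,\Sigma}_{\mm^{(1)}}=\Lambda^{T,\Sigma}_{\mm^{(2)}}\qquad\text{or}\qquad
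\Phi^{T,\Sigma}_{\mm^{(1)}}=\Phi^{T,\Sigma}_{\mm^{(2)}}.
\end{equation}

\begin{thm}\label{main}
Let $\mm^{(1)},\mm^{(2)}$ be piecewise analytic media satisfying \eqref{data}. Then
\[
\rho^{(1)}=\rho^{(2)},\quad \cc^{(1)}=\cc^{(2)}\qquad\text{in }\{x\in\Omega:d(x)<T/2\}.
\]
In particular, the media coincide in $\Omega$ if $T>2\sup_\Omega d$.
\end{thm}

No relation between the interfaces of the two media is assumed. As in \cite{CNO}, one may restrict attention to a region of interest. Outside this region we allow arbitrary bounded measurable media.

\begin{thm}\label{region}
Let $R\subset\Omega$ be such that $R\cup\Sigma$ is relatively open in $\overline\Omega$. Suppose that all points of $R\cup\Sigma$, except for a set of $(n-1)$-dimensional measure zero, are regular for both $\mm^{(1)}$ and $\mm^{(2)}$. If \eqref{data} holds, then $\mm^{(1)}=\mm^{(2)}$ in $\{x\in R:d_{R,\Sigma}(x)<T/2\}$.
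\end{thm}

Both theorems rest on the following one, in which analyticity plays no role and $T$ may be arbitrarily small.

\begin{thm}\label{jets}
Let $k\geq0$. Suppose that near each point of $\Sigma$ the media $\mm^{(1)},\mm^{(2)}$ are restrictions to $\Omega$ of $C^k$ functions on $\R^n$. If \eqref{data} holds, then
\[
\pr^\alpha\rho^{(1)}=\pr^\alpha\rho^{(2)},\quad\pr^\alpha\cc^{(1)}=\pr^\alpha\cc^{(2)}\quad\text{on }\Sigma,\qquad|\alpha|\leq k.
\]
\end{thm}

Finally, $T/2$ cannot be replaced by a larger number in Theorem \ref{main}.

\begin{thm}\label{sharp}
For every $n\geq2$ and $T>0$ there are a box $\Omega$, a flat $\Sigma$, a homogeneous medium $\mm^{(1)}$ and a medium $\mm^{(2)}$ made of two homogeneous layers with the following properties. Both equalities in \eqref{data} hold, and for every $\epsilon>0$ the media differ on a nonempty open subset of $\{d<T/2+\epsilon\}$. If $n\geq3$, then $\mm^{(1)}$ can be any prescribed homogeneous isotropic medium.
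\end{thm}

\begin{remark}
In the isotropic example the pressure waves reach the lower layer and return strictly before time $T$. So the slowest waves cannot be replaced by the fastest ones in the definition of $d$.
\end{remark}

\section{Boundary determination}\label{boundary}

In this section we prove Theorem \ref{jets}. We first study a homogeneous half-space, and then reduce the general case to it by rescaling.

Let $\mm$ be a constant medium and $e=e_n$. For $\eta\in e^\perp\subset\R^n$ and $u:(0,\infty)\to\C^n$, the strain of $\exp(i\eta\cdot x)u(x_n)$ is $\exp(i\eta\cdot x)$ times
\[
\eps_\eta u=u'\odot e+i\,u\odot\eta .
\]
For $\tau\geq0$ and $(\eta,\tau)\neq(0,0)$ consider the Hermitian form
\[
q(u,v)=\int_0^\infty\big(\cc[\eps_\eta u,\overline{\eps_\eta v}]+\rho\tau^2u\cdot\bar v\big)\dd s .
\]
It is coercive on $H^1_0(0,\infty)$, by the Fourier transform and the inequality $|a\odot\xi|^2\geq\frac12|a|^2|\xi|^2$ for real $\xi$. Hence for each $a\in\C^n$ there is a unique $u_a\in H^1(0,\infty)$ with $u_a(0)=a$ and $q(u_a,v)=0$ for all $v\in H^1_0(0,\infty)$. The \emph{impedance} $Z=Z(\eta,\tau)$ is the matrix defined by
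\begin{equation}\label{defZ}
q(u_a,v)=v(0)^*Za,\qquad v\in H^1(0,\infty).
\end{equation}
It is Hermitian, continuous in $(\eta,\tau)\ne(0,0)$, and positively homogeneous of degree one. It is positive definite, also for $\tau=0$. Indeed, if $u\in H^1(0,\infty)$ and $\eps_\eta u=0$, then first the normal and then the tangential components of $u$ are constant, hence zero. The matrix $Z_0=Z(0,1)$ is real.

\begin{prop}\label{halfspace}
Let $\mm^{(1)},\mm^{(2)}$ be constant media, and let $u^{(I)}_a$ be the corresponding solutions with $\tau=1$. Let $\dot\mm=(\dot\rho,\dot\cc)$ be a real constant pair with $\dot\cc$ satisfying \eqref{sym}, and let $j\geq0$ be an integer. Suppose that
\begin{equation}\label{moment}
\int_0^\infty s^j\Big(\dot\cc\big[\eps_\eta u^{(1)}_a,\overline{\eps_\eta u^{(2)}_b}\big]+\dot\rho\,u^{(1)}_a\cdot\overline{u^{(2)}_b}\Big)\dd s=0
\end{equation}
for all $\eta\in e^\perp$ and $a,b\in\C^n$. Then $\dot\mm=0$ in each of the following cases:
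\begin{itemize}
\item[(i)] $j=0$ and $\dot\mm=\mm^{(1)}-\mm^{(2)}$;
\item[(ii)] $\mm^{(1)}=\mm^{(2)}$.
\end{itemize}
\end{prop}

To prepare for the proof, define real matrices $A$, $B(\eta)$, $Q(\eta)$ by
\[
b\cdot Aa=\cc[a\odot e,b\odot e],\quad b\cdot Ba=\cc[a\odot\eta,b\odot e],\quad b\cdot Qa=\cc[a\odot\eta,b\odot\eta],
\]
and put
\[
K=A^{-1},\qquad L(\eta)=KB(\eta),\qquad W(\eta)=Q(\eta)-B(\eta)^TKB(\eta).
\]
Here $K$ is positive definite, $L$ is linear in $\eta$, and $W$ is symmetric and quadratic in $\eta$. Since $\odot$ is commutative, we have $B(\eta)e=A\eta$, $B(\eta)\zeta=B(\zeta)\eta$ and $Q(\eta)e=B(\eta)^T\eta$. Therefore
\begin{equation}\label{structure}
L(\eta)e=\eta,\qquad L(\eta)\zeta=L(\zeta)\eta,\qquad W(\eta)e=0\qquad(\eta,\zeta\in e^\perp).
\end{equation}

The change of variables $(A,B,Q)\mapsto(K,L,W)$ has a smooth inverse. Also, the linear map $\cc\mapsto(A,B,Q)$ is injective on tensors satisfying \eqref{sym}. Indeed, if $A$, $B$, $Q$ vanish, then $\cc(\xi)=0$ for all $\xi$, so $C_{ijkl}$ is antisymmetric in $j,l$. Being also symmetric in $i,j$, it is zero. Thus $\cc\mapsto(K,L,W)$ is injective and has injective differential.

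\begin{lem}\label{riccati}
We have $u_a(s)=\exp(-sS)a$, where $S=KZ+iL$ has its spectrum in the open right half-plane. Moreover,
\begin{equation}\label{ric}
ZKZ+i(ZL-L^TZ)=W+\rho\tau^2I.
\end{equation}
For $\eta\neq0$, the vector $y(\eta)=\im(Z(\eta,0)e)$ satisfies
\begin{equation}\label{sign}
y(\eta)\in e^\perp,\qquad y(\eta)\cdot\eta<0 .
\end{equation}
\end{lem}

\begin{proof}
Let $u=u_a$ and $\sigma=Au'+iBu$. Integration by parts in \eqref{defZ} gives $\sigma(0)=-Za$ and $\sigma'=-iB^Tu'+(Q+\rho\tau^2)u$. Hence
\[
u'=K\sigma-iLu,\qquad\sigma'=-iL^T\sigma+(W+\rho\tau^2)u.
\]
By translation invariance, $\sigma(s)=-Zu(s)$ for all $s$. The first equation becomes $u'=-Su$, and the second becomes \eqref{ric}. The statement about the spectrum holds because every $u_a$ is square integrable.

Since $Z$ is Hermitian, $e\cdot Ze$ is real, so $y(\eta)\in e^\perp$. By \eqref{structure}, the $(e,e)$ entry of \eqref{ric} at $\tau=0$ reads
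\[
(Ze)^*K(Ze)+2\,y(\eta)\cdot\eta=0 .
\]
The first term is positive.
\end{proof}

The next lemma is the central step.

\begin{lem}\label{algebra}
Let $Z$ be the impedance of a constant medium. Let $\dot\rho\in\R$, and let $\dot K$, $\dot L(\eta)$, $\dot W(\eta)$ be real matrices which are respectively constant, linear and quadratic in $\eta\in e^\perp$. Suppose that
\begin{equation}\label{structure0}
\dot L(\eta)e=0,\qquad\dot L(\eta)\zeta=\dot L(\zeta)\eta,\qquad\dot W(\eta)e=0\qquad(\eta,\zeta\in e^\perp),
\end{equation}
and that, for $\tau=1$ and all $\eta\in e^\perp$,
\begin{equation}\label{ric0}
Z\dot KZ+i(Z\dot L-\dot L^TZ)=\dot W+\dot\rho\tau^2I .
\end{equation}
Then $\dot\rho$, $\dot K$, $\dot L$, $\dot W$ all vanish.
\end{lem}

\begin{proof}
By homogeneity and continuity, \eqref{ric0} holds for all $(\eta,\tau)\neq(0,0)$ with $\tau\geq0$. At $(0,1)$ it gives $\dot K=\dot\rho Z_0^{-2}$. Its $(e,e)$ entry at $(\eta,0)$ then gives
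\[
\dot\rho\,|Z_0^{-1}Z(\eta,0)e|^2=0 .
\]
Hence $\dot\rho=0$ and $\dot K=0$, and we are left with
\begin{equation}\label{ric1}
i\big(Z(\eta,\tau)\dot L(\eta)-\dot L(\eta)^TZ(\eta,\tau)\big)=\dot W(\eta).
\end{equation}
Apply \eqref{ric1} to $e$ at $\tau=0$. This gives $\dot L(\eta)^TZ(\eta,0)e=0$. Taking imaginary parts and multiplying by $\eta$, we get
\begin{equation}\label{orth}
y(\eta)\cdot\dot L(\eta)\eta=0,\qquad\eta\neq0.
\end{equation}

Next evaluate \eqref{ric1} at $(s\eta,1)$, divide by $s$, and let $s\to0$. It follows that $Z_0\dot L(\eta)$ is symmetric. This matrix annihilates $e$, so its range lies in $e^\perp$. The trilinear form
\[
\mathcal G(\eta,\zeta,\xi)=\xi\cdot Z_0\dot L(\eta)\zeta,\qquad\eta,\zeta,\xi\in e^\perp,
\]
is symmetric in $\zeta,\xi$, and by \eqref{structure0} also in $\eta,\zeta$. Thus it is totally symmetric, and the cubic $p(\eta)=\mathcal G(\eta,\eta,\eta)$ has gradient $3Z_0\dot L(\eta)\eta$.

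Let $\pi$ be the orthogonal projection onto $e^\perp$, and let $J=\pi Z_0^{-1}|_{e^\perp}$, which is positive definite. Let $\eta$ be a maximum point of $p$ on the ellipsoid $\{\eta\in e^\perp:\eta\cdot J^{-1}\eta=1\}$. The Lagrange condition and Euler's identity give $Z_0\dot L(\eta)\eta=p(\eta)J^{-1}\eta$, whence
\[
\pi\dot L(\eta)\eta=p(\eta)\,\eta .
\]
By \eqref{orth} and \eqref{sign}, we conclude that $p(\eta)=0$. An odd function with maximum zero on the ellipsoid vanishes on it, so $p\equiv0$. By polarization $\mathcal G=0$. Thus $\dot L=0$, and \eqref{ric1} gives $\dot W=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{halfspace}]
(i) By \eqref{defZ}, the integral in \eqref{moment} equals $b^*(Z^{(1)}-Z^{(2)})a$. So the two impedances agree for $\tau=1$. Subtract the two equations \eqref{ric}. By \eqref{structure}, the differences of the parameters $(\rho,K,L,W)$ satisfy the hypotheses of Lemma \ref{algebra}. They therefore vanish, and $\mm^{(1)}=\mm^{(2)}$.

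(ii) Fix $\eta$, and let $E$ be the Hermitian matrix defined by
\[
a^*Ea=\dot\cc[\eps,\bar\eps]+\dot\rho|a|^2,\qquad\eps=-(Sa)\odot e+i\,a\odot\eta .
\]
Then \eqref{moment} says that $M_j=0$, where
\[
M_l=\int_0^\infty s^l\exp(-sS^*)E\exp(-sS)\dd s .
\]
Integration by parts gives $S^*M_l+M_lS=lM_{l-1}$ for $l\geq1$, and $S^*M_0+M_0S=E$. Hence $E=0$.

For any $a,b\in\C^n$ and $\eps=b\odot e+i\,a\odot\eta$, completing the square gives
\[
\cc[\eps,\bar\eps]=(b+iLa)^*K^{-1}(b+iLa)+a^*Wa .
\]
Differentiate this identity with respect to $\cc$ in the direction $\dot\cc$, with $a,b$ fixed, and denote the derivatives of $K,L,W$ by $\dot K,\dot L,\dot W$. Then put $b=-Sa$, so that $b+iLa=-KZa$. The result is
\[
E=-Z\dot KZ-i(Z\dot L-\dot L^TZ)+\dot W+\dot\rho I .
\]
So \eqref{ric0} holds, while \eqref{structure0} is the derivative of \eqref{structure}. By Lemma \ref{algebra}, $\dot\rho=0$ and $(\dot K,\dot L,\dot W)=0$. Hence $\dot\cc=0$.
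\end{proof}

We now return to $\Omega$. For short times the ND case reduces to the DN case.

\begin{lem}\label{NDDN}
Suppose $\Phi^{T,\Sigma}_{\mm^{(1)}}=\Phi^{T,\Sigma}_{\mm^{(2)}}$, and let $\Sigma'$ be open with closure in $\Sigma$. Then $\Lambda^{T_1,\Sigma'}_{\mm^{(1)}}=\Lambda^{T_1,\Sigma'}_{\mm^{(2)}}$ for some $T_1>0$.
\end{lem}

\begin{proof}
Choose $T_1<T$ so that the points of $\Gamma$ within distance $3c_0T_1$ of $\overline{\Sigma'}$ lie in $\Sigma$. Let $u$ be the solution for $\mm^{(1)}$ with Dirichlet data $f\in C^\infty_+(H^{1/2}_{co}(\Sigma'))$. Let $g=\chi(t)\pr_{\cc^{(1)}}u$, where $\chi$ is smooth, equals $1$ for $t\leq T_1$, and vanishes for $t\geq2T_1$. By finite speed of propagation, $g\in C^\infty_+(H^{-1/2}_{co}(\Sigma))$. Let $v$ be the solution for $\mm^{(2)}$ with Neumann data $g$. For $t<T_1$ we have $v=f$ on $\Sigma$ by hypothesis, and $v=0$ near $\Gamma\setminus\Sigma$ by finite speed of propagation. So $v$ is the Dirichlet solution for $\mm^{(2)}$ on this time interval, and its traction is $g$.
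\end{proof}

For $\tau\geq1$ and $I=1,2$ let
\[
b^{(I)}_\tau(v,w)=\int_\Omega\big(\cc^{(I)}[\eps(v),\eps(\bar w)]+\tau^2\rho^{(I)}v\cdot\bar w\big)\dd x .
\]
Given $f\in H^1(\Omega)$, let $v^{(I)}_f\in f+H^1_0(\Omega)$ be the solution of $b^{(I)}_\tau(v^{(I)}_f,\phi)=0$, $\phi\in H^1_0(\Omega)$.

\begin{lem}\label{laplace}
If $\Lambda^{T,\Sigma}_{\mm^{(1)}}=\Lambda^{T,\Sigma}_{\mm^{(2)}}$, and $f,g\in H^1(\Omega)$ have traces in $H^{1/2}_{co}(\Sigma)$, then
\[
\big|(b^{(1)}_\tau-b^{(2)}_\tau)(v^{(1)}_f,v^{(2)}_g)\big|\leq C\exp(-\tau T/2)\|f\|_{H^1}\|g\|_{H^1},
\]
with $C$ independent of $\tau\geq1$, $f$ and $g$.
\end{lem}

\begin{proof}
Fix $0\leq\chi\in C_0^\infty(0,T/2)$ with integral one. Its Laplace transform satisfies $\hat\chi(\tau)\geq\exp(-\tau T/2)$. Let $u^{(I)}$ solve $P_{\mm^{(I)}}u^{(I)}=0$ with Dirichlet data $\chi(t)f|_\Gamma$. The energies of $u^{(I)}$ and $\pr_tu^{(I)}$ are constant for $t\geq T/2$. Together with \eqref{energy}, this bounds $\|u^{(I)}\|_{H^1}+\|\pr_t^2u^{(I)}\|_{L^2}$ by $C\|f\|_{H^1}$ for all $t$. The Laplace transform of $u^{(I)}$ is $\hat\chi(\tau)v^{(I)}_f$, so
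\[
\hat\chi(\tau)\,b^{(I)}_\tau(v^{(I)}_f,g)=\int_0^\infty\exp(-\tau t)\,\B^{(I)}(u^{(I)},\bar g)\dd t .
\]
For $t<T$ the integrand does not depend on $I$. Thus $b^{(1)}_\tau(v^{(1)}_f,g)-b^{(2)}_\tau(v^{(2)}_f,g)$ obeys the stated bound. Finally, the equations and the symmetry of the forms give $b^{(I)}_\tau(v^{(I)}_f,g)=b^{(I)}_\tau(v^{(1)}_f,v^{(2)}_g)$ for both values of $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jets}]
By Lemma \ref{NDDN} we may assume that the DN maps agree. Put $H=\mm^{(1)}-\mm^{(2)}$. We argue by induction. Let $0\leq j\leq k$, and suppose that the derivatives of $H$ of order less than $j$ vanish on $\Sigma$. By Rademacher's theorem and continuity, it suffices to show that those of order $j$ vanish at each point of $\Sigma$ where $\Gamma$ is differentiable. Take such a point as the origin, with inner normal $e$. If $j\geq1$, the derivatives of order $j-1$ vanish on $\Sigma$, so their tangential derivatives vanish at $0$. In all cases, therefore,
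\begin{equation}\label{taylor}
H(x)=x_n^j\,\dot\mm+o(|x|^j),\qquad\dot\mm=(\dot\rho,\dot\cc)=\pr_n^jH(0)/j!\,,
\end{equation}
and we must show that $\dot\mm=0$.

\emph{Rescaling.} Fix $I$ and $f\in C_0^\infty(\R^n;\C^n)$. For large $\tau$ the trace of $f(\tau\,\cdot)$ is compactly supported in $\Sigma$. Write
\[
v^{(I)}_{f(\tau\cdot)}(y/\tau)=f(y)+w_\tau(y),\qquad w_\tau\in H^1_0(\tau\Omega)\subset H^1(\R^n).
\]
Let $\beta_\tau$ be the form $\int_{\R^n}(\cc[\eps(v),\eps(\bar w)]+\rho v\cdot\bar w)\dd y$ with coefficients $\mm^{(I)}(y/\tau)$ in $\tau\Omega$ and $\mm^{(I)}(0)$ elsewhere. Let $\beta$ be the same form with the constant coefficients $\mm^{(I)}(0)$. These forms are uniformly bounded and, by Korn's inequality on $\R^n$, uniformly coercive on $H^1(\R^n)$. The coefficients of $\beta_\tau$ converge locally uniformly to those of $\beta$, and
\begin{equation}\label{scaled}
\beta_\tau(f+w_\tau,\phi)=0,\qquad\phi\in H^1_0(\tau\Omega).
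\end{equation}
Take $\phi=\exp(2\kappa|y|)w_\tau$ and put $\tilde w=\exp(\kappa|y|)w_\tau$. For $0<\kappa\le1$ we obtain
\[
\beta_\tau(\tilde w,\tilde w)\leq C\kappa\|\tilde w\|_{H^1}^2+C_f\|\tilde w\|_{H^1}.
\]
So for a small fixed $\kappa>0$,
\begin{equation}\label{agmon}
\|\exp(\kappa|y|)w_\tau\|_{H^1(\R^n)}\leq C_f\quad\text{uniformly in }\tau.
\end{equation}

Since $\Gamma$ is differentiable at $0$, each compact subset of $\R^n_+=\{y_n>0\}$ lies in $\tau\Omega$ for large $\tau$, and each compact subset of $\{y_n<0\}$ is disjoint from it for large $\tau$. Hence any weak limit point $w$ of $w_\tau$ belongs to $H^1_0(\R^n_+)$ and satisfies $\beta(f+w,\phi)=0$ for all $\phi\in H^1_0(\R^n_+)$. This determines $w$, so $w_\tau\rightharpoonup w$. Moreover,
\[
\beta_\tau(w_\tau,w_\tau)=-\beta_\tau(f,w_\tau)\to-\beta(f,w)=\beta(w,w).
\]
It follows that $\beta_\tau(w_\tau-w,w_\tau-w)\to0$, so $w_\tau\to w$ in $H^1(\R^n)$. Denote the half-space solution $f+w$ by $V^{(I)}_f$.

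\emph{Passage to the limit.} Apply Lemma \ref{laplace} to $f(\tau\,\cdot)$ and $g(\tau\,\cdot)$, change variables, and multiply by $\tau^{j+n-2}$. The right-hand side tends to zero. By \eqref{taylor}, the function $\mathbf 1_{\tau\Omega}(y)\,\tau^jH(y/\tau)$ is bounded by $C|y|^j$ and converges almost everywhere to $\mathbf 1_{\R^n_+}(y)\,y_n^j\dot\mm$. Using strong convergence on bounded sets and \eqref{agmon} for the tails, we get
\[
\int_{\R^n_+}y_n^j\Big(\dot\cc\big[\eps(V^{(1)}_f),\eps(\overline{V^{(2)}_g})\big]+\dot\rho\,V^{(1)}_f\cdot\overline{V^{(2)}_g}\Big)\dd y=0 .
\]

The Fourier transform of $V^{(I)}_f$ in $y'$ is $u^{(I)}_a(y_n)$, for the medium $\mm^{(I)}(0)$ and $\tau=1$, where $a=\hat f(\eta)$ is the Fourier transform of $f(\cdot,0)$. Write the left side of \eqref{moment} as $b^*M(\eta)a$; by Lemma \ref{riccati}, $M$ is continuous. By Plancherel's theorem and \eqref{agmon}, the function $\hat g^*M\hat f$ is integrable and has integral zero. Translating $f$ in $y'$ shows that its Fourier transform vanishes. As $f,g$ are arbitrary, $M=0$. Now Proposition \ref{halfspace} gives $\dot\mm=0$: case (i) applies if $j=0$, and case (ii) if $j\geq1$.
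\end{proof}

\section{Interior determination}\label{inner}

Throughout this section $O\subset\Omega$ and $\Sigma_0\subset\Sigma$ are such that $O\cup\Sigma_0$ is relatively open in $\overline\Omega$ and consists of regular points of $\mm^{(1)}$. We abbreviate $d_O=d_{O,\Sigma_0}$. Our aim is the following proposition.

\begin{prop}\label{interior}
Suppose that \eqref{data} holds and that $\mm^{(1)}=\mm^{(2)}$ in $O$. Let $U\subset\Omega$ be a cylinder such that
\[
U^-\subset O,\qquad\delta:=\sup_{U^-}d_O<T/2,
\]
and let $\Sigma'=U^0\cap\{|x'|<r/2\}$. Then, for some $T_1>0$, the DN maps $\Lambda^{T_1,\Sigma'}_{\mm^{(1)}}$ and $\Lambda^{T_1,\Sigma'}_{\mm^{(2)}}$ of the domain $U^+$ coincide.
\end{prop}

We need a version of the global Holmgren theorem (compare \cite{ET}) in which no time is lost at Lipschitz interfaces.

\begin{prop}\label{ucp}
Let $T'>0$ and $w\in C^\infty_+(H^1(\Omega))$. Suppose that for $t<T'$ we have $w|_{\Sigma_0}=0$, and $\B^{(1)}(w,\phi)=0$ for all $\phi\in H^1(\Omega)$ supported in a compact subset of $O\cup\Sigma_0$. Then $w=0$ in $\{(t,x):x\in O,\ t<T'-d_O(x)\}$.
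\end{prop}

We derive it from the local Holmgren theorem \cite{Jo}: a smooth solution of a square linear system with analytic coefficients, which vanishes on one side of a noncharacteristic analytic hypersurface, vanishes in a neighborhood of it.

If $w$ is defined on $(-\infty,T')\times\W$, with $\W$ open, and vanishes for $t\leq0$, we define its \emph{arrival time} by
\[
\theta(x)=\inf\big(\{t<T':(t,x)\in\supp w\}\cup\{T'\}\big),\qquad x\in\W.
\]
This is a lower semicontinuous function with values in $[0,T']$, and $w=0$ in the open set $\{t<\theta(x)\}$.

\begin{lem}\label{arrival}
Let $\mm$ be an analytic medium on $\W$. Suppose $w\in C^\infty((-\infty,T');H^1_{loc}(\W))$ vanishes for $t\leq0$ and solves $P_\mm w=0$. Then $\theta$ is locally Lipschitz, and $|\nabla\theta(x)\cdot v|\leq N_{\mm(x)}(v)$ for all $v$ wherever $\theta$ is differentiable.
\end{lem}

\begin{proof}
Elliptic regularity, applied to all time derivatives of $w$, shows that $w$ is smooth. We claim that if $\psi$ is smooth near $y$ and $\theta-\psi$ has a local minimum at $y$, then
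\begin{equation}\label{subdiff}
\nabla\psi(y)\cdot v\leq N_{\mm(y)}(v)\quad\text{for all }v.
\end{equation}
If $\theta(y)=T'$, then $\psi$ has a local maximum at $y$, and the claim is clear. Otherwise $(\theta(y),y)\in\supp w$. For large $C$, the solution vanishes near this point below the hypersurface
\[
t=\theta(y)+\nabla\psi(y)\cdot(x-y)-C|x-y|^2 .
\]
By Holmgren's theorem this hypersurface is characteristic at $(\theta(y),y)$, and \eqref{char} gives \eqref{subdiff}.

Fix $x_0\in\W$ and $\kappa>1$. Choose a norm $N_0$, smooth away from the origin, and a neighborhood $\W_0\subset\W$ of $x_0$ such that
\[
N_{\mm(y)}(v)<N_0(v)\leq\kappa N_{\mm(x_0)}(v),\qquad y\in\W_0,\ v\neq0 .
\]
Take $r>0$ such that $\{y:N_0(y-x)\leq2r\}\subset\W_0$ for all $x$ near $x_0$. Take a smooth function $\chi$ with $\chi(s)=s$ for $s\leq r$, $\chi'\geq1$ and $\chi(2r)>T'$. For $x$ near $x_0$, the function
\[
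y\mapsto\theta(y)+\chi(N_0(y-x))
\]
attains its minimum over $\{N_0(y-x)\leq2r\}$ at an interior point $y$. If $y\neq x$, then $\psi=-\chi(N_0(\cdot-x))$ satisfies, by Euler's identity,
\[
\nabla\psi(y)\cdot(x-y)\geq N_0(x-y)>N_{\mm(y)}(x-y),
\]
contrary to \eqref{subdiff}. So the minimum is at $x$, and $\theta(x)\leq\theta(y)+N_0(y-x)$ whenever $N_0(y-x)\leq r$. Exchanging $x$ and $y$ shows that $\theta$ is Lipschitz near $x_0$. Letting $\kappa\to1$ gives the gradient bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ucp}]
Let $\theta$ be the arrival time of $w$ in $O$, and let $U\subset O$ be a cylinder adapted to $\mm^{(1)}$. By Lemma \ref{arrival}, $\theta$ is Lipschitz on each of $U^\pm$. So it has one-sided boundary values $\theta^\pm$ on $U^0$, and $\theta\leq\theta^\pm$ there by lower semicontinuity.

Let $z\in U^0$ and $0<t_0<\theta^-(z)$. There is a smaller cylinder $U_1$ centered at $z$, with the same graph, such that $w=0$ in $(-\infty,t_0)\times U_1^-$. For $t<t_0$, therefore, $w$ solves in all of $U_1$ the equation whose coefficients are the analytic extension of $\mm^{(1)}|_{U^+}$. By Lemma \ref{arrival}, $\min(\theta,t_0)$ is continuous in $U_1$. It equals $t_0$ in $U_1^-$, so $\theta(z)\geq t_0$. This proves $\theta=\theta^-$ on $U^0$, and in the same way $\theta=\theta^+$. Thus $\theta$ is locally Lipschitz in $O$, with $|\nabla\theta(x)\cdot v|\leq N(x,v)$ almost everywhere.

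If $z\in\Sigma_0$, take a small adapted cylinder $U$ centered at $z$ and extend $w$ by zero to $U^-$. By the hypotheses, for $t<T'$ the extension lies in $H^1(U)$ and solves the equation with the analytically extended coefficients. Its arrival time is continuous and equals $T'$ in $U^-$. So $\theta(x)\to T'$ as $x\to z$. Lemma \ref{paths} now gives $\theta\geq T'-d_O$.
\end{proof}

In the next two proofs, $V$ and the solution operators $G^{(I)}$ are the Dirichlet or the Neumann ones, according to which equality holds in \eqref{data}.

\begin{lem}\label{green}
Under the hypotheses of Proposition \ref{interior}, let $F\in C^\infty_+(H^{-1}(\R^n))$ be supported, for all times, in a fixed compact subset of $U\setminus U^+$. Then
\[
G^{(1)}F=G^{(2)}F\quad\text{in }(-\infty,T-2\delta)\times U^-.
\]
\end{lem}

\begin{proof}
Translate $F$ slightly in the direction $-e_n$ and mollify it in space. The resulting sources and their time derivatives converge in $V'$, locally uniformly in time. By \eqref{energy}, it is therefore enough to consider $F\in C^\infty_+(L^2(\Omega))$ vanishing outside $U^-$.

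Let $u^{(1)},u^{(2)}$ be the solutions for the two media with the same boundary input, $f$ in the DN case and $g$ in the ND case. By \eqref{data} they have the same displacement and traction on $\Sigma$ for $t<T$. The media agree in $O$, so Proposition \ref{ucp} applies to $u^{(1)}-u^{(2)}$ and gives
\begin{equation}\label{first}
u^{(1)}=u^{(2)}\quad\text{in }(-\infty,T-\delta)\times U^-.
\end{equation}

Put $v^{(I)}=G^{(I)}F$. Integrating by parts twice in time, we get
\[
\int_0^s\B^{(I)}\big(v^{(I)}(t),u^{(I)}(s-t)\big)\dd t=\int_0^s\B^{(I)}\big(u^{(I)}(s-t),v^{(I)}(t)\big)\dd t .
\]
This means that
\[
\int_0^s\!\int_{U^-}F(t)\cdot u^{(I)}(s-t)\dd x\dd t=
\begin{cases}
-\int_0^s\la\pr_{\cc^{(I)}}v^{(I)}(t),f(s-t)\ra\dd t&\text{(DN case)},\\[4pt]
\phantom{-}\int_0^s\la g(s-t),v^{(I)}(t)\ra\dd t&\text{(ND case)}.
\end{cases}
\]
By \eqref{first}, the left side is independent of $I$ for $s<T-\delta$. Since the input is arbitrary, $v^{(1)}$ and $v^{(2)}$ have the same displacement and traction on $\Sigma$ for $t<T-\delta$. Their difference satisfies the hypotheses of Proposition \ref{ucp} with $T'=T-\delta$, and the lemma follows.
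\end{proof}

\begin{proof}[Proof of Proposition \ref{interior}]
Let $0<T_1\leq T-2\delta$. Given $f\in C^\infty_+(H^{1/2}_{co}(\Sigma'))$, let $u$ be the Dirichlet solution in $U^+$ for $\mm^{(1)}$. Extend it to $U$ by the reflection $(x',x_n)\mapsto(x',2\varphi(x')-x_n)$. By finite speed of propagation, for $t\leq2T_1$ the extension is supported within distance $c_1T_1$ of $\Sigma'$, where $c_1$ depends only on $c_0$ and $\varphi$. We fix $T_1$, independently of $f$, so small that the closed $(c_0+c_1)T_1$-neighborhood of $\Sigma'$ lies in $U$. Extending further by zero, we obtain $\tilde u(t)\in H^1_0(\Omega)$ for $t\leq2T_1$.

Let $F=\chi(t)P_{\mm^{(1)}}\tilde u$, with $\chi$ as in the proof of Lemma \ref{NDDN}. This source vanishes in $U^+$, so Lemma \ref{green} applies to it. For $t<T_1$ we have $G^{(1)}F=\tilde u$, and hence $v=G^{(2)}F$ equals $\tilde u$ in $U^-$. In particular $v=f$ on $U^0$. Also, $v$ is compactly supported in $U$ for these times. Thus $v|_{U^+}$ is the Dirichlet solution for $\mm^{(2)}$ with data $f$.

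Indicating domains of integration by subscripts, we have for $\phi\in H^1_0(U)$ and $t<T_1$
\[
\B^{(1)}_{U^+}(u,\phi)=\la F,\phi\ra-\B^{(1)}_{U^-}(\tilde u,\phi)=\la F,\phi\ra-\B^{(2)}_{U^-}(v,\phi)=\B^{(2)}_{U^+}(v,\phi).
\]
So the two tractions agree on $\Sigma'$.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{region} and \ref{sharp}}\label{proof}

Theorem \ref{main} is the case $R=\Omega$ of Theorem \ref{region}.

\begin{proof}[Proof of Theorem \ref{region}]
Let $X$ be the set of points of $R\cup\Sigma$ that fail to be regular for at least one of the media. It is relatively closed and has $(n-1)$-dimensional measure zero. So $\Sigma_0=\Sigma\setminus X$ is open and dense in $\Sigma$. Let $Y\subset R\setminus X$ be the set given by Lemma \ref{common}, and put $\W=R\setminus(X\cup Y)$. Let $O$ be the set of points of $\W$ near which $\mm^{(1)}=\mm^{(2)}$.

By Theorem \ref{jets} and analyticity, each point of $\Sigma_0$ is the center of an adapted cylinder $U$ with $U^+\subset O$. Hence $O$ and $\Sigma_0$ are as in Section \ref{inner}. We regard $d_O$ as a function on $\W$, equal to $\infty$ outside $O$. It is continuous near any point where it is finite.

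\emph{Step 1.} We claim that
\begin{equation}\label{closed}
z\in\W,\quad\liminf_{x\to z}d_O(x)<T/2\quad\Longrightarrow\quad z\in O .
\end{equation}
Choose $\epsilon>0$ so that the lower limit is less than $T/2-2\epsilon$. Let $U\subset\W$ be a cylinder centered at $z$ and adapted to both media. Take it so small that any two points in the same half can be joined in that half by a path with $\ell<\epsilon$. There is $x\in U\setminus U^0$ with $d_O(x)<T/2-2\epsilon$. Reversing the $x_n$-axis if necessary, we may assume $x\in U^-$.

The media agree near $x$ and are analytic in the connected set $U^-$. So $U^-\subset O$, and $d_O\leq T/2-\epsilon$ in $U^-$. By Proposition \ref{interior}, the DN maps of $U^+$ agree for a short time on a part of $U^0$ containing $z$. Theorem \ref{jets}, applied in $U^+$, shows that the analytic extensions of $\mm^{(1)}|_{U^+}$ and $\mm^{(2)}|_{U^+}$ have the same Taylor series at $z$. Hence the media agree in $U^+$ as well, and $z\in O$.

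\emph{Step 2.} Let $d_*=\min(d_O,T/2)$. For every path $\gamma$ in $\W$,
\begin{equation}\label{dstar}
d_*(\gamma(1))\leq d_*(\gamma(0))+\ell(\gamma).
\end{equation}
This is trivial unless the right side is less than $T/2$. In that case $\gamma(0)\in O$, and $\gamma$ cannot leave $O$, since \eqref{closed} would apply at the first point of exit. Then \eqref{dstar} follows from the definition of $d_O$.

\emph{Step 3.} By \eqref{dstar} and Lemma \ref{paths}, $d_*$ is $N$-Lipschitz in $\W$, in the terminology of the appendix. By Lemma \ref{remove}, applied first to $Y$ and then to $X\cap R$, it extends to an $N$-Lipschitz function on $R$. Each point of $\Sigma$ is the center of a cylinder $U$ with $U\cap\Omega=U^+\subset R$, and $d_*$ is Lipschitz in $U^+$. Hence $d_*$ extends continuously to $\Sigma$. Its boundary values vanish on $\Sigma_0$, and so on all of $\Sigma$. By Lemma \ref{paths} again,
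\[
d_*\leq d_{R,\Sigma}\quad\text{in }R .
\]
If $x\in\W$ and $d_{R,\Sigma}(x)<T/2$, it follows that $d_O(x)<T/2$, so $x\in O$. Since $X\cup Y$ has Lebesgue measure zero, the theorem is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\Omega=(-b,b)^{n-1}\times(0,b)$ and $\Sigma=\{|x'|<1,\ x_n=0\}$. For $b$ large, waves generated on $\Sigma$ do not reach the other faces by time $T$, so we may work in the half-space. In both examples below the media have the same constant density, agree for $x_n<h$, and differ for $x_n>h$. The matrices $A$ and $B(\eta)$ of Section \ref{boundary} are the same in both layers. After a Fourier transform in $x'$, with $s=x_n$, the equations are
\begin{equation}\label{1d}
\rho\,\pr_t^2\hat u=A\,\pr_s^2\hat u+i(B+B^T)\pr_s\hat u-Q^{(I)}(\eta,s)\hat u,\qquad s>0,
\end{equation}
with $\hat u$ or $A\pr_s\hat u+iB\hat u$ prescribed at $s=0$. Write $\eps'$ for the upper left $(n-1)\times(n-1)$ block of $\eps$.

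\emph{The isotropic example, $n\geq3$.} Let $\mm^{(1)}$ be isotropic with shear modulus $\mu$, and put $c=\sqrt{\mu/\rho}$ and $h=cT/2$. For $x_n>h$ define
\[
\cc^{(2)}[\eps,\eps]=\cc^{(1)}[\eps,\eps]+\kappa\big(|\eps'|^2-(\tr\eps')^2\big),
\]
with $\kappa>0$ small enough to preserve strong convexity. In this layer $Q^{(2)}-Q^{(1)}=\frac\kappa2|\eta|^2\Pi$, where, for $\eta\ne0$, $\Pi$ is the orthogonal projection onto $\{e,\eta\}^\perp$. The projection $\Pi$ commutes with $A$, $B$, $B^T$ and $Q^{(1)}$. Hence $(I-\Pi)\hat u$ is the same for the two media. On the range of $\Pi$ we have $A=\mu I$ and $B=B^T=0$, so $\Pi\hat u$ solves a one-dimensional wave equation with speed $c$. The potentials in this equation differ only for $s>h$.

\emph{An example for all $n\geq2$.} Put $\rho=1$, $c=1$, $h=T/2$, and
\[
\cc_M[\eps,\eps]=4\sum_{j<n}\eps_{jn}^2+\eps_{nn}^2-2\eps_{nn}\tr\eps'+M|\eps'|^2 .
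\]
This is strongly convex for $M>n-1$, because $(\tr\eps')^2\leq(n-1)|\eps'|^2$. Let $\cc^{(1)}=\cc_n$, and let $\cc^{(2)}=\cc_{n+1}$ for $x_n>h$. For real $a,\xi$,
\[
\cc_M[a\odot\xi,a\odot\xi]=|a|^2\xi_n^2+a_n^2|\xi'|^2+M|a'\odot\xi'|^2 .
\]
So $A=I$ and $B+B^T=0$, and \eqref{1d} is again a wave equation with speed $c$ whose potentials differ only for $s>h$. Also $c_{\mm^{(1)}}(\omega)\geq|\omega_n|$, with equality at $\omega=e$, so $N(x,e)=1$.

In both examples the difference of the two solutions solves a wave equation with speed $c$, with homogeneous boundary condition and with a source supported in $\{s\geq h,\ t\geq s/c\}$. It therefore vanishes for $t<(2h-s)/c$. Since $2h/c=T$, both equalities in \eqref{data} hold. On the other hand, $N(x,e)=1/c$, so $d(se)\leq s/c<T/2+\epsilon$ for $s$ slightly larger than $h$. The media differ near such a point $se$.
\end{proof}

\appendix

\section{Lipschitz interfaces}\label{app}

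We first check that the usual piecewise analytic media satisfy our definition.

\begin{lem}\label{partition}
Let $D_\alpha\subset\Omega$ be finitely many disjoint Lipschitz domains whose closures cover $\overline\Omega$. Suppose that each $\mm|_{D_\alpha}$ extends analytically to a neighborhood of $\overline{D_\alpha}$. Then $\mm$ is piecewise analytic.
\end{lem}

\begin{proof}
The points of the $D_\alpha$ are regular. Outside a set of $(n-1)$-dimensional measure zero, a point $z\in\bigcup_\alpha\pr D_\alpha$ is a point of differentiability of each of the boundaries $\pr D_\alpha$, $\Gamma$ that contain it. Every $D_\alpha$ with $z\in\overline{D_\alpha}$ then has Lebesgue density $1/2$ at $z$. If $z\in\Omega$, there are therefore exactly two such subdomains, and a small cylinder describing the boundary of one of them is adapted to $\mm$. If $z\in\Gamma$, there is exactly one, and a small cylinder describing $\Gamma$ is adapted to $\mm$.
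\end{proof}

The interfaces of two media may intersect in a complicated set, even one of positive surface measure. The next lemma isolates the part that causes difficulty.

\begin{lem}\label{common}
Let $\W\subset\Omega$ be an open set of points regular for both $\mm^{(1)}$ and $\mm^{(2)}$. There is a relatively closed set $Y\subset\W$ such that:
\begin{itemize}
\item[(i)] each point of $Y$ is the center of a cylinder $U\subset\W$ for which $Y\cap U$ is a nowhere dense subset of $U^0$;
\item[(ii)] each point of $\W\setminus Y$ is the center of arbitrarily small cylinders adapted to both media.
\end{itemize}
No point near which both media are analytic belongs to $Y$.
\end{lem}

\begin{proof}
Let $S^{(I)}$ be the set of points of $\W$ near which $\mm^{(I)}$ is not analytic. If $U\subset\W$ is adapted to $\mm^{(I)}$, then $S^{(I)}\cap U$ is empty or equal to $U^0$, according as the two analytic extensions coincide or not. So $S^{(I)}$ is a relatively closed topological hypersurface in $\W$. Let $Y$ be the set of points of $S^{(1)}\cap S^{(2)}$ that have no neighborhood in which $S^{(1)}$ and $S^{(2)}$ coincide. It is relatively closed.

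Suppose $Y$ contained a nonempty open subset of $S^{(1)}$. By invariance of domain this subset would also be open in $S^{(2)}$. The two hypersurfaces would then coincide near its points, a contradiction. This proves (i).

Let $z\in\W\setminus Y$. If one of the media is analytic near $z$, any small cylinder adapted to the other will do. Otherwise let $U_2$ be a cylinder adapted to $\mm^{(2)}$, and let $U\subset U_2$ be a cylinder adapted to $\mm^{(1)}$, both centered at $z$, with $U$ so small that $S^{(2)}\cap U=U^0$. Each of the connected sets $U^\pm$ avoids $U_2^0$, and so lies in one half of $U_2$. This proves (ii).
\end{proof}

We call a function $\theta$ on an open set $\W\subset\Omega$ \emph{$N$-Lipschitz} if it is locally Lipschitz and $|\nabla\theta(x)\cdot v|\leq N(x,v)$ for almost all $x$ and all $v$.

\begin{lem}\label{paths}
A function $\theta$ is $N$-Lipschitz in $\W$ if and only if $\theta(\gamma(1))-\theta(\gamma(0))\leq\ell(\gamma)$ for every path $\gamma$ in $\W$.
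\end{lem}

\begin{proof}
If $\theta$ is $N$-Lipschitz, its mollifications satisfy $|\nabla\theta_\epsilon(x)\cdot v|\leq\sup_{|y-x|\leq\epsilon}N(y,v)$. Integrate along $\gamma$ and let $\epsilon\to0$, using the boundedness and upper semicontinuity of $N$. Conversely, the inequality for segments shows that $\theta$ is locally Lipschitz. Applied to short segments issuing from a point of differentiability, it gives the gradient bound, again by upper semicontinuity.
\end{proof}

\begin{lem}\label{remove}
Let $E$ be relatively closed in $\W$. Suppose that $E$ has $(n-1)$-dimensional measure zero, or that it has property (i) of Lemma \ref{common}. Then every $N$-Lipschitz function $\theta$ on $\W\setminus E$ extends to an $N$-Lipschitz function on $\W$.
\end{lem}

\begin{proof}
The set $E$ has Lebesgue measure zero, so it suffices to find a locally Lipschitz extension.

In the first case, let $x,y\notin E$ be distinct points of a ball contained in $\W$. The projection of $E$ along $y-x$ is a null set, so almost every small translate of the segment $[x,y]$ avoids $E$. Hence $|\theta(x)-\theta(y)|\leq C|x-y|$, and $\theta$ extends by continuity.

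In the second case, $\theta$ is Lipschitz on each half of the cylinder $U$. Its two boundary values on $U^0$ are continuous and agree on the dense set $U^0\setminus E$. So they agree on $U^0$, and $\theta$ extends to a Lipschitz function on $U$.
\end{proof}

\end{document}
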